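\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{On the homotopy classification of simply connected $7$-manifolds with torsion-free second homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify all closed simply connected smooth $7$-manifolds with torsion-free second homology up to orientation-preserving homotopy equivalence. We first turn a bordism criterion of Kreck into a complete PL invariant and determine its range. We then compute how normal invariants act on it. As special cases we finish the homotopy classification of the manifolds of type $r$ of Kreck and Stolz, count their homotopy types, and extend Liu's theorem on $S^3$-bundles over $\CP^2$ to other simply connected bases.
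\end{abstract}

\section{Introduction}

Many $7$-manifolds of interest in Riemannian geometry, the Aloff--Wallach and Eschenburg spaces among them, are \emph{manifolds of type $r$} for some $r\geq1$. These are the closed simply connected smooth $7$-manifolds $M$ such that
\begin{enumerate}
\item $H^2(M)\cong\Z$, with generator $u$, and $H^3(M)=0$;
\item $H^4(M)$ is cyclic of order $r$, with generator $u^2$.
\end{enumerate}
Kreck and Stolz \cite{KS88,KS91} classified them up to diffeomorphism and homeomorphism by means of three invariants $s_1,s_2,s_3\in\Q/\Z$. Their homotopy classification has been known only in part. Kruggel \cite{Kru97,Kru98} settled the spin case with $r$ odd and the nonspin case with $24\mid r$; see the summary in \cite[\S2]{EZ}. Using his work, Reiser \cite{Reiser} recently enumerated the spin homotopy types with $r=1$. Liu \cite{Liu} classified the total spaces of $S^3$-bundles over $\CP^2$ with a given nonzero Euler number, and records the general problem as open. Outside type $r$, homotopy classifications are known for $2$-connected $7$-manifolds \cite{Crowley} and for $S^3$-bundles over $\CP^2$ with Euler number zero \cite{Wang}.

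All of these manifolds lie in the class $\mathcal M$ of closed simply connected smooth $7$-manifolds with torsion-free $H_2$. In this paper we classify the whole of $\mathcal M$ up to homotopy equivalence (Theorem \ref{homotopy}). There is no restriction on the Betti numbers, on $H^4$, on the cup products or on $w_2$. For manifolds of type $r$ the answer is a formula in $s_2$ and $s_3$ (Theorem \ref{typer}).

\emph{Convention}. Manifolds are smooth, compact and oriented, and all equivalences between them preserve the orientation. Cohomology is integral unless other coefficients are shown, and $L^*=\mathrm{Hom}(L,\Z)$.

\subsection{Polarized $7$-manifolds and their invariants}

Fix finitely generated free abelian groups $H$ and $A$, and an element $c\in H$ which is zero or primitive. Put
\[
X=K(H^*,2)\times K(A^*,4),\qquad B=BSpin\times X .
\]
Then $H^2(X)=H$, and we write
\[
D=H^4(X)=S^2H\oplus A,\qquad F=H^4(B)=\Z p\oplus D,
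\]
where $p\in H^4(BSpin)$ satisfies $2p=p_1$. We shall use the elements
\[
v=p+c^2,\qquad n_z=z^2+cz\quad(z\in H).
\]

A \emph{$B$-manifold} is a manifold $W$ with a map $f\colon W\to X$ and a spin structure on $TW-f^*L_c$, where $L_c$ is the complex line bundle with Chern class $c$. These data give a map $W\to B$, and $x_W$ denotes the pullback of a class $x$. Thus $2p_W=p_1(W)-c_W^2$, and $v_W$ reduces modulo $2$ to the Wu class $v_4=w_4+w_2^2$.

Adapting a term of Kreck \cite{Kreck18}, we call a $B$-structure on $M\in\mathcal M$ a \emph{polarization} if $H\to H^2(M)$ is bijective and $D\to H^4(M)$ is surjective. Spin structures over $M$ are unique. So a polarization is just a suitable pair of homomorphisms $H\to H^2(M)$ and $A\to H^4(M)$, with $c$ mapping to a lift of $w_2(M)$. Every $M\in\mathcal M$ has a polarization for some $(H,c,A)$, and polarizations pull back along homotopy equivalences. A map is \emph{polarized} if it respects the two homomorphisms.

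Let $M$ be polarized and let $R=R(M)$ be the kernel of $F\to H^4(M)$. There is a $B$-manifold $W$ with boundary $M$ (Theorem \ref{kreck}). It defines a symmetric form
\[
\lambda_W\colon R\times R\to\Z,\qquad \lambda_W(x,y)=\langle \tilde x\cup y_W,[W,\partial W]\rangle ,
\]
where $\tilde x\in H^4(W,\partial W)$ is any lift of $x_W$. Let $\Lambda$ be the group of symmetric bilinear forms $\delta\colon F\times F\to\Z$ such that
\begin{enumerate}
\item[($\Lambda$1)] $\delta(z_1z_2,z_3z_4)=\delta(z_1z_3,z_2z_4)$ for all $z_i\in H$;
\item[($\Lambda$2)] $\delta(x,x-v)\equiv0\pmod 2$ for all $x\in F$;
\item[($\Lambda$3)] $\delta(n_z,n_z-p)\equiv0\pmod{24}$ for all $z\in H$.
\end{enumerate}
Write $[\lambda]$ for the class of a form $\lambda$ on $R$ modulo restrictions of elements of $\Lambda$. We shall see that the pair
\[
S(M)=(R,[\lambda_W])
\]
does not depend on $W$. We denote by $\bar R=F\cap(R\otimes\Q)$ the saturation of $R$, and extend forms on $R$ to rational valued forms on $\bar R$.

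\subsection{Classification results}

We begin with the PL classification.

\begin{theorem}\label{PL}\
\begin{enumerate}
\item Two polarized manifolds $M,M'$ are related by a polarized PL-homeomorphism if and only if $S(M)=S(M')$.
\item Let $R\subset F$ be a subgroup and $\lambda$ an integral symmetric form on $R$. Then $(R,[\lambda])=S(M)$ for some polarized $M$ if and only if
\begin{enumerate}
\item $R+D=F$;
\item $\lambda(R,\bar R)\subset\Z$, and the induced $\Q/\Z$-valued form on $\bar R/R$ is nonsingular;
\item there is $v_0\in R\cap(v+2F)$ with $\lambda(x,x)\equiv\lambda(x,v_0)\pmod2$ for all $x\in R$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $a\in H$ and $w\in D$ let $T=T_{a,w}$ be the automorphism of $F$ given by
\[
T(p)=p+12a^2+24w,\qquad T|_D=\mathrm{id}.
\]
These automorphisms form a group, and they preserve $\Lambda$ (Lemma \ref{even}). Hence they act on pairs by $T^*(R,[\lambda])=(T^{-1}R,[T^*\lambda])$. Our main result is the following.

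\begin{theorem}\label{homotopy}
Let $M,M'\in\mathcal M$ be polarized. There is a polarized homotopy equivalence $M'\to M$ if and only if
\[
S(M')=T_{a,w}^*S(M)\quad\text{for some }a\in H,\ w\in D .
\]
Consequently, once any polarization of $M$ is fixed, a manifold $M'\in\mathcal M$ is homotopy equivalent to $M$ if and only if it has a polarization satisfying this condition.
\end{theorem}

When $H^4(M)$ is finite, the polarization can be removed from the statement. In this case $\bar R=F$, and for $z_i,z,a\in H=H^2(M)$ and $x,y\in F$ we put
\[
\mu(z_1,z_2,z_3,z_4)=\lambda_W(z_1z_2,z_3z_4)-\lambda_W(z_1z_3,z_2z_4)\in\Q
\]
and, in $\Q/\Z$,
\begin{align*}
b(x_M,y_M)&=\lambda_W(x,y), & q(x_M)&=\tfrac12\lambda_W(x,x-v),\\
\varepsilon(a,z)&=\tfrac12\lambda_W(a^2,n_z), & s(z)&=\tfrac1{24}\lambda_W(n_z,n_z-p).
\end{align*}
These functions depend only on $M$ and the lift $c$ of $w_2(M)$. Up to sign conventions, $b$ is the linking form and $\mu$ is the rational Massey triple product.

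\begin{theorem}\label{finite}
Let $M,M'\in\mathcal M$ have finite fourth cohomology. Let $\theta$ be a pair of isomorphisms $H^i(M)\to H^i(M')$, $i=2,4$, which preserves cup products and $w_2$. Identify the groups by $\theta$, and use the same $c$ for both manifolds. Then $\theta$ is induced by a homotopy equivalence if and only if $\mu'=\mu$ and there are $a\in H^2(M)$ and $w\in H^4(M)$ such that
\begin{align*}
q'(x)&=q(x)-6\,b(a^2+2w,x) &&\text{for all }x\in H^4(M),\\
s'(z)&=s(z)-\varepsilon(a,z)-b(w,z^2+cz) &&\text{for all }z\in H^2(M).
\end{align*}
\end{theorem}

For a manifold of type $r$ define $t\in\Q/\Z$ by
\[
t=s_3-4s_2\ \text{ in the spin case},\qquad t=s_3-3s_2\ \text{ in the nonspin case}.
\]
The first combination is the invariant $\tilde s_3$ of \cite{Reiser}. The order of $t$ is $r$ in the nonspin case. In the spin case it is $2r$ when $r$ is even, and $r$ or $2r$ when $r$ is odd.

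\begin{theorem}\label{typer}
Let $M$ and $M'$ be manifolds of type $r$, both spin or both nonspin.
\begin{enumerate}
\item They are homotopy equivalent if and only if
\[
t(M)=t(M')\quad\text{and}\quad d\,s_2(M)=d\,s_2(M'),
\]
where $d$ is the order of $t(M)$ in $\Q/\Z$.
\item Let $\varphi$ be Euler's function. There are exactly $6\varphi(r)$ homotopy types of nonspin manifolds of type $r$. The number of spin homotopy types is $12\varphi(r)$ for $r$ even and $18\varphi(r)$ for $r$ odd.
\end{enumerate}
\end{theorem}

Part (1) includes the two cases left open by Kruggel, namely spin with $r$ even and nonspin with $24\nmid r$. For $r=1$, part (2) gives the $18$ spin homotopy types of \cite{Reiser}. Kruggel's criterion for odd $r$ depends on $\pi_4$, and the next result translates between his formulation and ours. It also extends the computation of $\pi_4$ for sphere bundles in \cite{EZ,Liu}.

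\begin{proposition}\label{pi4}
Let $M$ be of type $r$. If $M$ is spin, $r$ is odd and $t(M)$ has order $2r$, then $\pi_4(M)=0$. In all other cases $\pi_4(M)\cong\Z_2$.
\end{proposition}

Finally we return to sphere bundles. Let $M_\xi$ be the sphere bundle of an oriented rank $4$ vector bundle $\xi$ over a closed simply connected $4$-manifold $Y$. We identify $H^2(M_\xi)$ with $H^2(Y)$ and $H^4(Y)$ with $\Z$.

\begin{corollary}\label{bundles}
Let $\xi\to Y$ and $\xi'\to Y'$ be two such bundles, with $b_2(Y)>0$.
\begin{enumerate}
\item Suppose that both have Euler number $l$, and that $\theta\colon H^2(Y)\to H^2(Y')$ is an isometry taking $w_2(\xi)$ to $w_2(\xi')$. Then $\theta$ is induced by a homotopy equivalence $M_{\xi'}\to M_\xi$ if and only if $p_1(\xi)\equiv p_1(\xi')\pmod N$, where
\[
N=\begin{cases}24&\text{if $Y$ is nonspin, or if $w_2(\xi)=0$ and $l$ is odd},\\ 48&\text{otherwise}.\end{cases}
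\]
\item If $b_2(Y)\geq3$, then every homotopy equivalence $M_{\xi'}\to M_\xi$ satisfies the hypotheses of (1), possibly after the orientations of both $Y'$ and $\xi'$ are reversed.
\end{enumerate}
\end{corollary}

For $Y=Y'=\CP^2$ the bundles of \cite{Liu} have $p_1=4k-2l$ or $4k-2l+1$, and (1) becomes $k\equiv k'\pmod 6$. This is the main theorem of \cite{Liu} for $l\ne0$ and the result of \cite{Wang} for $l=0$.

Theorem \ref{PL}(1) is proved in Section \ref{sec:PL}. It rests on Kreck's bordism criterion \cite{Kreck18}; our additions are the determination of the indeterminacy $\Lambda$ for all $(H,c,A)$ and the elimination of the signature. Invariants like $\mu$ and $s$ were studied by Hepworth \cite{Hepworth} for a class of spin manifolds with finite $H^4$, and $q$ is familiar from the $2$-connected case \cite{Crowley}. Section \ref{sec:real} realizes the invariants by handlebodies in the manner of Wall \cite{Wall62}; Crowley and Nordstr\"om \cite{CN} have a related realization result for spin manifolds. The homotopy classification is proved in Section \ref{sec:surgery}. There we extend normal invariants over a coboundary, as Crowley and Escher \cite{CE} and Liu \cite{Liu} did for disc bundles. Kreck--Stolz invariants were related to normal invariants earlier by Kruggel \cite{Kru98}.

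\section{Generalized Kreck--Stolz invariants and PL classification}\label{sec:PL}

The definition of $\lambda_W$ makes sense for any $8$-dimensional $B$-manifold $W$, on any subgroup $R\subset F$ which vanishes on $\partial W$. In particular a closed $B$-manifold $N$ has a form $\lambda_N$ on all of $F$. We use the following theorem.

\begin{theorem}[Kreck; Theorems 5(a) and 6 of \cite{Kreck18}]\label{kreck}\
\begin{enumerate}
\item Every closed $7$-dimensional $B$-manifold is a $B$-boundary.
\item Let $M_0,M_1$ be polarized with $R(M_0)=R(M_1)=R$. Suppose there is a $B$-bordism $W$ between them with $\sign W=0$ and $\lambda_W=0$ on $R$. Then there is a polarized diffeomorphism $M_0\to M_1$.
\end{enumerate}
\end{theorem}

Kreck uses structures on the normal bundle, which correspond to ours under inversion of stable bundles. The multiplicative tangential isomorphism in his statement is here the pair $H^2(M_1)\cong H\cong H^2(M_0)$, $H^4(M_1)\cong F/R\cong H^4(M_0)$.

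If $W$ and $W'$ have the same boundary and $N=W\cup-W'$, then
\begin{equation}\label{glue}
\lambda_N|_R=\lambda_W-\lambda_{W'} .
\end{equation}
Indeed, for $x\in R$ the class $x_N$ lifts to $H^4(N,\partial W)=H^4(W,\partial W)\oplus H^4(W',\partial W')$. It follows that $B$-surgeries in the interior of $W$ change neither $\lambda_W$ nor the signature. By such surgeries the map $W\to B$ can be made $4$-connected \cite{Kreck99}.

By \eqref{glue}, the next proposition shows that $S(M)$ is well defined.

\begin{proposition}\label{lattice}
The forms $\lambda_N$ of closed $8$-dimensional $B$-manifolds $N$ are exactly the elements of $\Lambda$.
\end{proposition}

\begin{proof}
A closed $B$-manifold $N$ of even dimension is spin$^c$, so the numbers
\[
I(z)=\langle e^{z+c/2}\hat A(N),[N]\rangle\qquad(z\in H)
\]
are integers. In dimension $8$ we have $I(z)=\hat A_2-p_1(c+2z)^2/192+(c+2z)^4/384$. Substituting $(c+2z)^2=c^2+4n_z$ and $p_1=2p+c^2$ gives
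\begin{equation}\label{index}
I(z)-I(0)=\tfrac1{24}\lambda_N(n_z,n_z-p).
\end{equation}
Hence $\lambda_N$ satisfies ($\Lambda$3). Condition ($\Lambda$2) is the Wu formula, and ($\Lambda$1) is clear.

We prove the converse in three steps. In the first two, $A=0$, and $\Omega_k(H,c)$ denotes the bordism group of $k$-dimensional $B$-manifolds. Unless $H=\Z c$, we can write $H=H'\oplus\Z z$ with $c\in H'$. Since $\CP^\infty$ is the Thom space of the Hopf bundle over $\CP^\infty$, there is a splitting
\begin{equation}\label{split}
\Omega_k(H,c)\cong\Omega_k(H',c)\oplus\Omega_{k-2}(H,c-z).
\end{equation}
The first projection forgets $z$, and the first summand is included by setting $z=0$. The second projection takes a submanifold dual to $z$. Note that $c-z$ is primitive. The numbers $I$ of the first component are the $I(y)$ with $y\in H'$. Those of the second are
\[
\langle e^{y+(c-z)/2}(e^{z/2}-e^{-z/2})\hat A(N),[N]\rangle=I(y)-I(y-z),\qquad y\in H .
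\]
All these formulas extend linearly to $\Omega_k(H,c)\otimes\Q=H_k(B;\Q)$.

\emph{Step 1. Let $c$ be primitive and $k\in\{0,2,4,6\}$. An element of $\Omega_k(H,c)\otimes\Q$ on which all $I(y)$ are integers is represented by a $B$-manifold.}

By \eqref{split} and induction on $k$ and on the rank of $H$, we may assume $H=\Z c$. The four rational bordism groups then have dimensions $1,1,2,2$. Let $x$ denote the hyperplane class. The point and $(\CP^1,c=2x)$ have $I(0)=1$. In dimensions $4$ and $6$ we have the following values, where $Q_3\subset\CP^4$ is the quadric.
\[
\begin{array}{c|cccc}
(N,c)&(\CP^2,x)&(\CP^2,3x)&(Q_3,x)&(\CP^3,4x)\\ \hline
(I(0),I(c))&(0,1)&(1,10)&(0,1)&(1,35)
\end{array}
\]
In each dimension these vectors form a basis of $\Z^2$, and the claim follows.

\emph{Step 2. The proposition holds for $A=0$.}

Let $\delta\in\Lambda$. We use induction on the rank of $H$. If $H=0$, use $\mathbb HP^2$, which has $p^2=1$. If $H=\Z c\neq0$, then $\delta$ is determined by the three integers
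\[
\delta(p,p),\qquad \delta(c^2,c^2),\qquad \tfrac1{24}\delta(n_c,n_c-p)=\tfrac1{12}\delta(c^2,2c^2-p).
\]
On $\mathbb HP^2$, $(\CP^4,x)$ and $(\CP^2\times\CP^2,x_1+x_2)$ they take the values $(1,0,0)$, $(4,1,0)$ and $(3,6,1)$, which generate $\Z^3$.

In the remaining cases we use \eqref{split}. By ($\Lambda$1), $\delta$ defines a linear function on the span of $p^2$, $p\cdot S^2H$ and $S^4H$ in $H^8(B;\Q)$. So $\delta$ is the form of some element of $\Omega_8(H,c)\otimes\Q$. By \eqref{index}, ($\Lambda$3) and Step 1, the second component of this element is represented by a manifold. The form of the first component is the restriction of $\delta$ to $\Z p\oplus S^2H'$, which by induction is the form of a manifold. The class corresponding to these two manifolds under \eqref{split} has form $\delta$.

\emph{Step 3. The general case.}

Put $B_0=BSpin\times K(H^*,2)$ and $F_0=H^4(B_0)$. By Step 2 we may assume that $\delta$ vanishes on $F_0\times F_0$. Choose a closed $8$-dimensional $B_0$-manifold $N$ such that $N\to B_0$ is $4$-connected. Then $H_4(N)\to F_0^*$ is onto. By Poincar\'e duality there is a homomorphism $\rho\colon A\to H^4(N)$ with
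\[
\langle\rho(x)\cup y_N,[N]\rangle=\delta(x,y)\qquad(x\in A,\ y\in F_0).
\]
After subtracting the form of $(N,\rho)\sqcup-(N,0)$, we may assume that $\delta$ vanishes on $F\times F_0$. By ($\Lambda$2) it is now an even form on $A$. Such a form is a sum of forms $\phi\otimes\phi'+\phi'\otimes\phi$ with $\phi,\phi'\in A^*$, and each of these is realized on $S^4\times S^4$.
\end{proof}

\begin{lemma}\label{even}
For $\delta\in\Lambda$ and $a,z\in H$ the integer $\delta(a^2,n_z)$ is even. Hence $T_{a,w}^*\Lambda=\Lambda$.
\end{lemma}

\begin{proof}
On a closed $8$-dimensional $B$-manifold we have $z^2a^2=Sq^2(za^2)=cza^2$ modulo $2$. With Proposition \ref{lattice} this gives the first statement. It follows that $T_{a,w}^*$ preserves ($\Lambda$3). It preserves the other two conditions because $T_{a,w}$ is the identity on $D$ and on $F/2F$.
\end{proof}

\begin{lemma}\label{signature}
Let $W$ be a $B$-bordism between polarized manifolds $M_0,M_1$ with $R(M_0)=R(M_1)=R$. If $\lambda_W=0$ on $R$, then $\sign W\equiv0\pmod 8$.
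\end{lemma}

\begin{proof}
We may assume that $W\to B$ is $4$-connected. Let $L=H_4(W)/\mathrm{torsion}$. Since $H_3(W)=H_3(B)=0$, we have $H^4(W)=L^*$, and $F$ injects into $L^*$. The adjoint $\ell\colon L\to L^*$ of the intersection form has cokernel $H^4(\partial W)=F/R\oplus F/R$, and $F$ maps onto the diagonal.

The image $\ell(L)$ is a nondegenerate lattice of signature $\sign W$. Its dual lattice is its saturation in $L^*$. So its discriminant group is $\bar R/R\oplus\bar R/R$. The subgroup $\bar R$ of the dual lattice is isotropic by hypothesis. Therefore $\Gamma=\ell(L)+\bar R$ is an integral lattice containing $\ell(L)$ with index $|\bar R/R|$, and so it is unimodular.

We claim that the orthogonal complement $\bar R^\perp\subset\Gamma$ is even. Its elements have the form $\ell(x)+y$, where $y\in\bar R$ and $x\in L$ is annihilated by $\bar R$. The square of such an element is $x\cdot x$. Evaluation on $x$ is a linear function on $F/\bar R=H^4(M_0)/\mathrm{torsion}$, so it agrees with evaluation on a class in $H_4(M_0)$. Subtracting this class from $x$ does not change $\ell(x)$. So we may assume that all of $F$ annihilates $x$, and then $x\cdot x\equiv\langle v_W,x\rangle=0\pmod2$.

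The quotient of $\bar R^\perp$ by its radical is thus an even unimodular lattice. It has the same signature as $\Gamma$, which is therefore divisible by $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PL}(1)]
Suppose $S(M)=S(M')$. By Proposition \ref{lattice}, the disjoint union of two coboundaries and a suitable closed $B$-manifold is a bordism $W$ from $M$ to $M'$ with $\lambda_W=0$ on $R$. By Lemma \ref{signature} we can make the signature zero by taking boundary connected sums, along $M'$, with copies of the $E_8$-plumbing or its negative. The plumbing is parallelizable and we map it trivially to $X$, so $\lambda_W$ is unchanged. Theorem \ref{kreck} now gives a polarized diffeomorphism $M\to M'\#\Sigma$ for a homotopy sphere $\Sigma$, and hence a polarized PL-homeomorphism $M\to M'$.

Conversely, $PL/O$ is $6$-connected, so by smoothing theory \cite{HM} a polarized PL-homeomorphism yields a polarized diffeomorphism $M\to M'\#\Sigma$. Since $\Sigma$ bounds a parallelizable manifold, $S(M'\#\Sigma)=S(M')$.
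\end{proof}

Suppose now that $H^4(M)$ is finite. Formula \eqref{glue} does not require the $B$-structure on the boundary to be a polarization. Applying it with $A=0$, together with Proposition \ref{lattice} and Lemma \ref{even}, shows that $\mu$, $s$ and $\varepsilon$ depend only on $(M,c)$. Applying it with $A=\Z$, the generator being sent to $x_W$, shows that $q(x_M)$ depends only on $(M,c)$ and $x_M$. The definitions give
\begin{equation}\label{quad}
q(x+y)-q(x)-q(y)=b(x,y),\qquad q(-x)-q(x)=b(x,v_M).
\end{equation}

\begin{lemma}\label{finitePL}
Let $M,M'$ be polarized with finite fourth cohomology. Suppose that $D\to H^4(M)$ and $D\to H^4(M')$ have the same kernel, and identify the two groups accordingly. Then $S(M)=S(M')$ if and only if $\mu=\mu'$, $q=q'$ and $s=s'$.
\end{lemma}

\begin{proof}
Necessity follows from the definition of $\Lambda$. Conversely, $q=q'$ implies $b=b'$ and $v_M=v_{M'}$, by \eqref{quad} and the nonsingularity of $b$. Since $F=\Z v\oplus D$, we get $R(M)=R(M')$, and $\lambda_W-\lambda_{W'}$ is integral on $F$. Conditions ($\Lambda$1), ($\Lambda$2) and ($\Lambda$3) for this difference are the equations $\mu=\mu'$, $q=q'$ and $s=s'$.
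\end{proof}

Let $M$ be of type $r$. We polarize it with $H=\Z u$ and $A=0$, taking $c=0$ in the spin case and $c=u$ in the nonspin case. Define integers $m,m'$ by
\[
\lambda_W(u^2,u^2)=m/r,\qquad \lambda_W(v,u^2)=m'/r .
\]
Substituting $p_1=2p+c^2$ in the definitions of Kreck and Stolz (see \cite[\S2]{EZ}) gives $s_2=s(u)$ and $s_3=s(2u)$. Hence
\begin{equation}\label{values}
\begin{aligned}
\text{spin case:}&& t&=\frac m{2r},& s_2&=\frac{m-m'}{24r};\\
\text{nonspin case:}&& t&=\frac mr,& s_2&=\frac{3m-m'}{12r}.
\end{aligned}
\end{equation}
These do not depend on the sign of $u$. Since $b$ is nonsingular, $m$ is prime to $r$, which gives the orders of $t$ stated in the introduction.

\begin{lemma}\label{typerPL}
For manifolds $M,M'$ of type $r$, both spin or both nonspin, $S(M)=S(M')$ if and only if they have the same $t$ and $s_2$.
\end{lemma}

\begin{proof}
Here $\mu=0$, so by Lemma \ref{finitePL} it suffices to express $q$ and $s$ in terms of $t$ and $s_2$. By \eqref{quad}, $q$ is determined by $b(u^2,u^2)$ and $q(u^2)$. In the spin case
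\[
b(u^2,u^2)=2t,\qquad q(u^2)=12s_2,\qquad s(ju)=j^2s_2+\tfrac{j^4-j^2}{12}\,t .
\]
In the nonspin case
\[
b(u^2,u^2)=t,\qquad q(u^2)=6s_2-t,\qquad s(ju)=\tbinom{j+1}2s_2+\tbinom{j+2}4t .
\]
All the coefficients are integers.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pi4}]
Let $P\to M$ be the circle bundle with Euler class $u$. By the Gysin sequence and duality, $P\simeq S^3\cup e^5\cup e^8$, and a generator $y$ of $H^5(M)$ pulls back to $r$ times a generator of $H^5(P)$. Thus $\pi_4(M)=\pi_4(P)$ is $0$ if $Sq^2$ is nonzero on $H^3(P;\Z_2)$, and $\Z_2$ otherwise.

Regard $u\colon M\to\CP^\infty$ as an inclusion. The first nonzero cohomology group of the pair is $H^4(\CP^\infty,M)=\Z U$, where $U$ maps to $ru^2$. By the relative Gysin sequence, $U$ pulls back to a generator of $H^4(S^\infty,P)\cong H^3(P)$. Since $Sq^2(ru^2)=0$, we have $Sq^2U=\kappa\,\partial y$ for some $\kappa\in\Z_2$, where $\partial$ is the connecting homomorphism. So $\pi_4(M)=0$ exactly when $\kappa r$ is odd.

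Now pull back to $(W,M)$ and evaluate on the fundamental class. Modulo $2$ we get
\[
\kappa=u\,Sq^2U=Sq^2(uU)+u^2U=(cu+u^2)U .
\]
This is $m$ in the spin case and $0$ in the nonspin case. The result follows from \eqref{values}.
\end{proof}

\section{Realization of the invariants}\label{sec:real}

\begin{lemma}\label{handle}
Let $L$ be a finitely generated free abelian group with an integral symmetric form. Let $\psi\colon F\to L^*$ be a homomorphism with $\psi(v)(x)\equiv x\cdot x\pmod 2$ for all $x\in L$. Then there is a connected $8$-dimensional $B$-manifold $W$, with handles of index $0$, $2$ and $4$ only, such that $H\to H^2(W)$ is bijective, the intersection lattice $H_4(W)$ is $L$, and $F\to H^4(W)=L^*$ is $\psi$.
\end{lemma}

\begin{proof}
Let $W_2$ be a boundary connected sum of $D^6$-bundles over $S^2$, one for each element of a basis of $H^*$. We take the nontrivial bundle exactly when $c$ is odd on that element. Then $W_2$ is a $B$-manifold, and $W_2\to B$ is $3$-connected because $\pi_3(B)=0$. Hence $\pi_4(B,W_2)\cong H_4(B)=F^*$.

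Let $e_i$ be a basis of $L$. Surgery below the middle dimension on $\partial W_2$ attaches disjoint $4$-handles representing the elements $\psi^*(e_i)\in F^*$, with the $B$-structure extended over them. The result has all the required properties, except that its intersection form may be wrong. By the Wu formula, that form differs from the given one by an even form.

Taking the band sum of the $i$th attaching sphere with a meridian of the $j$th changes $e_i\cdot e_j$ by $\pm1$. Changing the $i$th framing by a generator of $\ker(\pi_3SO(4)\to\pi_3SO)$ changes $e_i\cdot e_i$ by $\pm2$. Neither move changes the homotopy classes of the stably framed attaching maps, so the $B$-structure still extends with the same $\psi$. We correct the off-diagonal entries by the first move and then the diagonal entries by the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{PL}(2)]
Conditions (a)--(c) depend only on $(R,[\lambda])$. Let $M$ be polarized. Condition (a) is the surjectivity of $D\to H^4(M)$. For $x\in R$ and $y\in\bar R$ the number $\lambda_W(x,y)=\langle\tilde x\cup y_W,[W,M]\rangle$ is an integer, and the induced form on $\bar R/R$ is the linking form up to sign. This gives (b). The Wu class $v_4$ of a $7$-manifold vanishes, so $v_M\in2H^4(M)$, and there is $v_0\in R\cap(v+2F)$. Then (c) is the Wu formula on $W$.

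Conversely, suppose that (a)--(c) hold. The formula $q_0(x)=\frac12\lambda(x,x-v_0)$ defines a nonsingular quadratic form $\bar R/R\to\Q/\Z$, with $q_0(kx)=k^2q_0(x)$. By a theorem of Wall \cite[Theorem 6]{Wall63}, every such form is the discriminant form of a nondegenerate even lattice $L_0$. That is, $\bar R/R\cong L_0^*/L_0$, with $q_0$ corresponding to $x\mapsto\frac12x\cdot x$.

Lift $\bar R\to L_0^*/L_0$ to a homomorphism $\psi_0\colon\bar R\to L_0^*$. Since $v_0\notin2F$, it is an odd multiple of a primitive element $v_1\in\bar R$. As $\psi_0(v_0)\in L_0$, we can change $\psi_0$ by a homomorphism into $L_0$ so that $\psi_0(v_0)\in2L_0$. Then
\[
\delta(x,y)=\lambda(x,y)-\psi_0(x)\cdot\psi_0(y)
\]
is an integral form on $\bar R$, and $\delta(x,x)\equiv\lambda(x,v_0)\equiv\delta(x,v_1)\pmod2$.

Extend $v_1$ to a basis $v_1,e_2,\dots,e_n$ of $\bar R$. The integral forms with $\delta(x,x)\equiv\delta(x,v_1)\pmod 2$ are generated by the squares $\phi\otimes\phi$ of the functions $v_1^*$, $v_1^*\pm e_i^*$ and $v_1^*+e_i^*+e_j^*$. So $\delta=\sum_k\epsilon_k\,\phi_k\otimes\phi_k$, with $\epsilon_k=\pm1$ and every $\phi_k(v_0)$ odd.

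Write $F=\bar R\oplus C$, give $C^*$ the zero form, and put
\[
L=L_0\oplus\bigoplus_k\langle\epsilon_k\rangle\oplus C^*,\qquad
\psi=(\psi_0,(\phi_k)_k)\oplus\mathrm{id}_C\colon F\to L^* .
\]
Since $\psi(v)\equiv\psi(v_0)$ modulo $2L^*$, Lemma \ref{handle} applies. Let $W$ be the resulting manifold and $M=\partial W$. As $W$ is built from $M$ with handles of index at least $4$, we have $M\in\mathcal M$ and $H^2(M)=H$. Moreover
\[
H^4(M)=\mathrm{coker}(L\to L^*)=\bar R/R\oplus C=F/R .
\]
So $R(M)=R$, and $M$ is polarized by (a). By construction $\lambda_W=\lambda$.
\end{proof}

\begin{lemma}\label{range}
In both the spin and the nonspin case, the values of $(t,s_2)$ on manifolds of type $r$ are exactly those given by \eqref{values} with $\gcd(m,r)=1$ and $m'\equiv rm\pmod2$.
\end{lemma}

\begin{proof}
The first condition was noted above, and the second is the equation $q(ru^2)=0$. Conversely, given such $m$ and $m'$, write $m'=rm+2(ri+km)$ with $i,k\in\Z$. Let $R$ be spanned by $ru^2$ and $v_0=v-2ku^2$, and put
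\[
\lambda(u^2,u^2)=m/r,\qquad\lambda(v_0,u^2)=m+2i,\qquad\lambda(v_0,v_0)=0 .
\]
Then $\lambda(v,u^2)=m'/r$, and (a)--(c) of Theorem \ref{PL} hold. A manifold realizing $(R,[\lambda])$ is of type $r$.
\end{proof}

\section{Normal invariants and homotopy classification}\label{sec:surgery}

We work in the smooth category and recall what is needed from \cite{Browder,MM}. For a manifold $W$, the group $[W,G/O]$ classifies degree one normal maps $g\colon(W',\partial W')\to(W,\partial W)$ up to normal bordism, compatibly with restriction to the boundary. If $\zeta$ is the stable vector bundle underlying the normal invariant $\eta(g)$, then $TW'\cong g^*(TW\oplus\zeta)$ stably. We use three facts.
\begin{enumerate}
\item Since $L_7(e)=0$, every element of $[M,G/O]$ with $M\in\mathcal M$ is the normal invariant of a homotopy equivalence.
\item For $i=1,\dots,7$ the groups $\pi_i(G/O)$ are $0,\Z_2,0,\Z,0,\Z_2,0$, and $\pi_4(G/O)\to\pi_4(BO)$ has cokernel $\Z_{24}$.
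\item The sum of $24$ copies of the Hopf bundle over $\CP^2$ is stably fiber homotopy trivial \cite{AW}.
\end{enumerate}

Let $E$ be the fourth Postnikov section of $G/O$, with the infinite loop structure given by Whitney sum. The universal bundle over $G/O$ has a unique spin structure, and so it has a class $p\in H^4(G/O)=H^4(E)$. For a complex $Z$ this gives a homomorphism $p\colon[Z,E]\to H^4(Z)$. There is also a natural exact sequence
\begin{equation}\label{exact}
H^4(Z)\xrightarrow{\ \iota\ }[Z,E]\longrightarrow H^2(Z;\Z_2).
\end{equation}
By (2) we can choose the sign of $\iota$ so that $p\,\iota(w)=24w$.

\begin{lemma}\label{universal}
For $a\in H$ and $w\in D$ there are elements $\zeta_{a,w}\in[X,E]$ with $p(\zeta_{a,w})=12a^2+24w$ and the following property. If $f\colon M\to X$ is a polarization, then every element of $[M,E]$ is $f^*\zeta_{a,w}$ for some $a$ and $w$.
\end{lemma}

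\begin{proof}
By (3) there is $\zeta_0\in[\CP^2,E]=[\CP^\infty,E]$ with $p(\zeta_0)=12x^2$, where $x$ generates $H^2(\CP^\infty)$. This class is not divisible by $24$, so by \eqref{exact} the image of $\zeta_0$ in $H^2(\CP^\infty;\Z_2)$ is nonzero. View $a$ as a map $X\to\CP^\infty$ and put $\zeta_{a,w}=a^*\zeta_0+\iota(w)$. The last statement follows from \eqref{exact}, because $H\to H^2(M;\Z_2)$ and $D\to H^4(M)$ are onto.
\end{proof}

\begin{proposition}\label{action}
Let $f\colon M\to X$ be a polarization, and let $a\in H$ and $w\in D$.
\begin{enumerate}
\item The element $f^*\zeta_{a,w}$ has a unique lift to $[M,G/O]$.
\item Let $h\colon M'\to M$ be a homotopy equivalence whose normal invariant is this lift, and polarize $M'$ by $fh$. Then $S(M')=T_{a,w}^*S(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a connected and simply connected $B$-manifold $W$ with boundary $M$, and let $f_W\colon W\to X$ be its map. By (2), the only obstruction to lifting $f_W^*\zeta_{a,w}$ to $G/O$ lies in
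\[
H^7(W;\Z_2)\cong H_1(W,M;\Z_2)=0 .
\]
Let $\zeta\in[W,G/O]$ be a lift. Then $\zeta|_M$ lifts $f^*\zeta_{a,w}$, and it is the only lift because $H^6(M;\Z_2)=0$. This proves the first part.

Represent $\zeta$ by a degree one normal map to $(W,M)$. Its boundary is normally bordant to $h$. Gluing on a normal bordism gives a degree one map
\[
g\colon(W',M')\to(W,M),\qquad g|_{M'}=h,\qquad TW'\cong g^*(TW\oplus\zeta)\ \text{ stably}.
\]
Since $\zeta$ is spin, $f_Wg$ makes $W'$ a $B$-manifold whose boundary is the polarized manifold $M'$. The class $p$ is additive on spin bundles, so
\[
p_{W'}=g^*\bigl(p+12a^2+24w\bigr)_W .
\]
With $T=T_{a,w}$ we therefore have $x_{W'}=g^*(Tx)_W$ for every $x\in F$. As $h^*$ is an isomorphism, $R(M')=T^{-1}R(M)$. As $g$ has degree one, $\lambda_{W'}(x,y)=\lambda_W(Tx,Ty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopy}]
Let $h\colon M'\to M$ be a polarized homotopy equivalence. By Lemma \ref{universal}, $\eta(h)$ is a lift of some $f^*\zeta_{a,w}$. Proposition \ref{action} gives $S(M')=T_{a,w}^*S(M)$.

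Conversely, suppose $S(M')=T_{a,w}^*S(M)$. By fact (1), the lift of $f^*\zeta_{a,w}$ is the normal invariant of a homotopy equivalence $h\colon M''\to M$. Polarize $M''$ by $fh$. Then $S(M'')=S(M')$ by Proposition \ref{action}, and Theorem \ref{PL}(1) gives a polarized PL-homeomorphism $M'\to M''$. Its composite with $h$ is the required map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Choose a polarization of $M$ with the given $c$, and carry it to $M'$ by $\theta$. A homotopy equivalence induces $\theta$ exactly when it is polarized. By fact (1) and Proposition \ref{action}, $T_{a,w}^*S(M)=S(M'')$ for a manifold $M''$ which is polarized homotopy equivalent to $M$. Since $T_{a,w}$ fixes $D$, we have $\mu''=\mu$. For $x\in D$ and $z\in H$,
\begin{align*}
q''(x_M)&=\tfrac12\lambda_W(x,\,x-v-12a^2-24w),\\
s''(z)&=\tfrac1{24}\lambda_W(n_z,\,n_z-p-12a^2-24w).
\end{align*}
These are the right-hand sides in the statement. As $D\to H^4(M)$ is onto, the result follows from Theorem \ref{homotopy} and Lemma \ref{finitePL}.
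\end{proof}

\begin{proof}[Proof of Theorem \ref{typer}]
Here the $T_{a,w}$ are the substitutions $p\mapsto p+12ju^2$, with $j\in\Z$ arbitrary. Such a substitution fixes $m$ and replaces $m'$ by $m'+12jm$. By \eqref{values} its effect, in both the spin and the nonspin case, is
\[
(t,s_2)\longmapsto(t,\,s_2-jt).
\]
By Theorem \ref{homotopy} and Lemma \ref{typerPL}, $M\simeq M'$ if and only if $t(M)=t(M')$ and $s_2(M)-s_2(M')$ lies in the subgroup generated by $t(M)$. That subgroup is the kernel of multiplication by $d$ on $\Q/\Z$. This proves (1).

By Lemma \ref{range}, for each $m$ prime to $r$ the numerator of $s_2$ in \eqref{values} runs through all integers congruent to $(r+1)m\equiv r+1$ modulo $2$. So for each value of $t$, the invariant $s_2$ takes $12r$ values in the spin case and $6r$ values in the nonspin case. These fall into $12r/d$ and $6r/d$ homotopy types respectively.

In the nonspin case $t$ takes $\varphi(r)$ values, all with $d=r$. In the spin case it takes $2\varphi(r)$ values. If $r$ is even they all have $d=2r$. If $r$ is odd, half have $d=r$ and half have $d=2r$. This gives (2).
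\end{proof}

\begin{proof}[Proof of Corollary \ref{bundles}]
(1) Take $H=H^2(Y)$ and $A=0$, and let $c$ be a lift of $w_2(Y)+w_2(\xi)$ which is zero or primitive. The disc bundle $W$ of $\xi$ is a $B$-manifold. Let $\psi\colon F\to H^4(W)=\Z$ be the induced map, so that
\[
2\psi(p)=3\sign Y+p_1(\xi)-\psi(c^2).
\]
Since $b_2(Y)>0$, we have $\psi(D)=\Z$, and $M_\xi$ is polarized. By the Thom isomorphism, $R=\psi^{-1}(l\Z)$, with $\lambda_W=\psi\otimes\psi/l$ if $l\neq0$ and $\lambda_W=0$ if $l=0$. Using $\theta$, the same holds for $\xi'$, with a map $\psi'$ which agrees with $\psi$ on $D$ and satisfies
\[
\psi'(p)-\psi(p)=\tfrac12\bigl(p_1(\xi')-p_1(\xi)\bigr).
\]

For $T=T_{a,w}$, the pair $T^*S(M_\xi)$ is obtained by replacing $\psi$ with $\psi T$. Thus $R(M_{\xi'})=T^{-1}R$ if and only if $\psi'(p)-\psi(Tp)=kl$ for some $k\in\Z$. If $l=0$ there is no further condition. If $l\neq0$, the difference $\delta$ of the two forms is integral and vanishes on $D\times D$, and $\delta(p,x)=k\psi(x)$ for $x\in D$. So ($\Lambda$3) says that $24\mid k\psi(n_z)$ for all $z$.

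The identity $n_{z+z'}-n_z-n_{z'}=2zz'$ shows that the greatest common divisor of the $\psi(n_z)$ divides $2$. It equals $2$ exactly when $c$ is characteristic for $Y$, that is, when $w_2(\xi)=0$. Hence ($\Lambda$3) means $12\mid k$ if $w_2(\xi)=0$, and $24\mid k$ otherwise. In either case ($\Lambda$1) and ($\Lambda$2) also hold.

Finally, $\psi(12a^2+24w)$ runs through $12\Z$ if $Y$ is nonspin and through $24\Z$ if $Y$ is spin. So the condition of Theorem \ref{homotopy} is $\psi'(p)-\psi(p)\in\frac N2\Z$, as claimed.

(2) Identify $H^2(Y)$ with $H^2(Y')$ by the homotopy equivalence. Let $Q,Q'$ be the intersection forms and $l,l'$ the Euler numbers. Comparing $H^4$ gives $l'=\pm l$. If $l=0$, the cup product of the total spaces gives $Q'=\pm Q$. If $l\neq0$, then
\[
\mu(z_1,z_2,z_3,z_4)=\tfrac1l(\wedge^2Q)(z_1\wedge z_4,\,z_2\wedge z_3).
\]
As $\mu$ is a homotopy invariant, $J=Q^{-1}Q'$ satisfies $\wedge^2J=(l'/l)\,\mathrm{id}$. So $J$ preserves every plane in $H\otimes\Q$, and hence every line, because $b_2\geq3$. Thus $J$ is a rational scalar with $J^2=l'/l$, which forces $l'=l$ and $Q'=\pm Q$.

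Reversing the orientations of both $Y'$ and $\xi'$ changes the sign of $Q'$, and preserves $l'$ and the orientation of $M_{\xi'}$. We may therefore assume $Q'=Q$. Then $w_2(Y)$ is preserved, and so is $w_2(\xi)=w_2(M_\xi)+w_2(Y)$.
\end{proof}

\begin{remark}
For the $S^3$-bundles over $\CP^2$ with Euler number $\pm r$, the disc bundle gives $m=\pm1$, and $m'$ takes every value congruent to $r$ modulo $2$. Hence a manifold of type $r$ is homotopy equivalent to such a bundle if and only if $t=\pm1/(2r)$ in the spin case, or $t=\pm1/r$ in the nonspin case. By Theorem \ref{PL} and Lemmas \ref{typerPL} and \ref{range}, it is then PL-homeomorphic to one.
\end{remark}

\end{document}
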